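\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{Survival probability in a planar wedge of arbitrary angle: a positive representation and the unimodality of the first-passage time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a Brownian particle in a planar wedge of angle $\alpha$ with absorbing edges. Its survival probability is known as an alternating sum of error functions plus an integral, a form suited to short times. We show that, for every angle and every starting point, the inverse of the first-passage time is a mixture of gamma laws of the single shape $\lceil\pi/(2\alpha)\rceil$, with an explicit nonnegative weight. No smaller integer shape is possible. The resulting expressions of the survival probability and of the first-passage time density have nonnegative integrands at all times. We then prove that this density has exactly one maximum in every wedge. Unimodality extends to all circular cones in dimension $d\geqslant4$ and to convex circular cones in dimension three, but it fails for some convex polyhedral cones.
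\end{abstract}

\maketitle

\section{Introduction}

The kinetics of a diffusive search is encoded in the survival probability, or equivalently in the density of the first-passage time to the target \cite{Redner,Bray}. Much of what is known about these functions concerns their two tails. The shape of the density in between matters as well, since it decides whether the search has one most probable duration or several competing ones. For one-dimensional diffusions, a theorem of R\"osler states that the density has a single peak \cite{Rosler}. No such general statement holds in higher dimension.

The wedge is the first geometry in which to ask this question, and several reaction problems on a line reduce to it. The first encounter among three particles with unequal diffusion coefficients, studied by Fisher and Gelfand \cite{Fisher}, is an exit from a wedge. So is the first encounter of two particles near a reflecting wall \cite{LeVot}. Recent work on this geometry includes Laplace transforms of first-passage times \cite{Kou} and partially reactive edges \cite{Grebenkov}.

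For absorbing edges, the classical solution is a series of Bessel functions, from which one reads the long time decay $t^{-\pi/(2\alpha)}$. Dy and Esguerra obtained closed forms for submultiples of $\pi$ \cite{Dy}. Chupeau, B\'enichou and Majumdar extended them to all angles, as a finite sum over images plus an integral, and deduced the short time development \cite{CBM}. In both the Bessel series and the sum over images, the terms have varying signs. In a narrow wedge, for instance, images of order one must cancel to leave a high power of $1/t$.

A different route was taken by Vakeroudis and Yor \cite{VY}, for a particle starting on the bisector. Using Bougerol's identity, they showed that for submultiples of $\pi$ a reweighted inverse first-passage time is a sum of independent gamma variables. The infinite divisibility questions that they raised for other angles were taken up in \cite{JV}. Our first step follows their method. To our knowledge, neither a positive representation for a general angle and starting point nor the number of maxima of the density has been obtained.

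Here, (i) we write the survival probability and the first-passage time density, for \textit{any} angle and \textit{any} starting point, as integrals of elementary functions of time against one explicit \textit{nonnegative} weight; (ii) we prove that the density has \textit{exactly one} maximum in every wedge, and hence in the two encounter problems above; (iii) we extend unimodality to circular cones in higher dimension, and show that convexity alone does not imply it.

Section II sets the notation and states the results. The positive representation is derived in Sec.~III, where it is also compared with known cases. Section IV deals with the shape of the density, and Sec.~V concludes. Two technical steps are deferred to the appendices.

\section{Basic equations and main results}

A particle with diffusion coefficient $D$ starts from the point $(r_0,\varphi_0)$ of the wedge $0<\varphi<\alpha$. Any $\alpha>0$ is allowed, $\varphi$ being the winding angle if $\alpha>2\pi$. By symmetry we take $\varphi_0\leqslant\alpha/2$. We denote by $T$ the first-passage time to the edges, by $S(t)$ the probability that $T>t$, and by $F=-\dd S/\dd t$ the density of $T$. We set
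\begin{equation}
\xi=\frac{r_0^2}{4Dt},\quad m=\frac{\pi}{\alpha},\quad \nu=\frac m2,\quad n=\lceil\nu\rceil-1 ,
\end{equation}
so that $n\alpha<\pi/2\leqslant(n+1)\alpha$. The variable $\xi$ is called $2y$ in \cite{CBM}.

The \textit{image angles} are the terms of the two sequences
\begin{equation}\label{images}
a=j\alpha+\varphi_0,\qquad a=(j+1)\alpha-\varphi_0\qquad(j\geqslant0)
\end{equation}
that are smaller than $\pi/2$. Each carries the sign $\varepsilon_a=(-1)^j$, and coinciding terms are counted twice. The result of \cite{CBM} has the form
\begin{equation}\label{cbm}
1-S(t)=\sum_a\varepsilon_a\erfc\big(\sqrt\xi\sin a\big)+\mathcal R(\xi),
\end{equation}
where the explicit remainder $\mathcal R$ contains the integral and is $O(\ee^{-\xi})$ at short times.

For $x=\cosh^2w$ with $w>0$, we write $C=\cosh mw$ and $c_\pm=\cos m(\varphi_0\pm\pi/2)$, and define
\begin{equation}\label{sigma}
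\sigma(x)=\frac{m\sin(m\varphi_0)\sin(\pi\nu)\sinh(mw)\,(C^2+c_+c_-)}{\pi\,(C^2-c_+^2)(C^2-c_-^2)} .
\end{equation}
With $k_n=1/[\sqrt\pi\,\Gamma(n+\frac12)]$, the weight $N$ is given for $0<x<1$ by
\begin{equation}\label{Nlow}
N(x)=k_n\sum_{a:\,\sin^2a<x}\varepsilon_a\sin a\,(x-\sin^2a)^{n-1/2},
\end{equation}
and for $x>1$ by
\begin{equation}\label{Nhigh}
N(x)=k_n\int_x^\infty\dd x'\,|\sigma(x')|\,\frac{(x'-x)^{n-1/2}}{\sqrt{x'-1}} .
\end{equation}

\begin{theorem}\label{th1}
For every $\alpha$ and $\varphi_0$, the weight $N$ is nonnegative and, for all $t>0$,
\begin{align}
S(t)&=\int_0^\infty\dd x\,\frac{N(x)}{x^{n+1}}\,\gamma(n+1,x\xi),\label{S}\\
F(t)&=\frac{\xi^{n+1}}{t}\int_0^\infty\dd x\,N(x)\,\ee^{-x\xi},\label{F}
\end{align}
where $\gamma(n+1,z)=\int_0^z\dd s\,s^n\ee^{-s}$. Equivalently, $T$ has the law of $r_0^2X/(4DY)$, where $X$ has density $n!\,N(x)/x^{n+1}$ and $Y$ is an independent gamma variable of shape $n+1$. No factorization of this type, with $X$ positive, holds for a smaller integer shape.
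\end{theorem}

\begin{theorem}\label{th2}
For every $\alpha$ and every starting point, there is a time $t^*$ such that $F$ is strictly increasing on $(0,t^*)$ and strictly decreasing on $(t^*,\infty)$.
\end{theorem}

A circular cone of half-aperture $\Theta\in(0,\pi)$ is the set of points of $\mathbb R^d$ whose angle with a fixed axis is less than $\Theta$. We call a function unimodal if it is first nondecreasing and then nonincreasing.

\begin{theorem}\label{th3}
The density of the exit time from a circular cone is unimodal, for every starting point, if $d\geqslant4$, or if $d=3$ and $\Theta\leqslant\pi/2$.
\end{theorem}

\section{Derivation of the positive representation}

By scaling we may take $r_0=1$ and $D=1/2$ in all proofs. Let $p(\xi)$ be the density of $\Xi=1/(2T)$. Then
\begin{equation}\label{SFp}
S(t)=\int_0^\xi\dd\xi'\,p(\xi'),\qquad F(t)=\frac\xi t\,p(\xi).
\end{equation}
We compute a Laplace transform of $p$, factorize it into positive pieces, and invert it.

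\subsection{Calculation of the Laplace transform}

The skew-product decomposition \cite{RY} gives
\begin{equation}
T=A_\tau,\qquad A_u=\int_0^u\dd s\,\ee^{2\beta_s}.
\end{equation}
Here $\beta$ is a standard Brownian motion, and $\tau$ is the exit time from $(0,\alpha)$ of an independent one started at $\varphi_0$. Bougerol's identity \cite{Bougerol} states that, for fixed $u$, $\sinh\beta_u$ has the law of $W(A_u)$, where $W$ is a Brownian motion independent of $\beta$. By independence, it also holds at $u=\tau$.

The density of $\beta_\tau$ at $w$ is the Poisson kernel of a strip of width $\alpha$, summed over its two sides. It equals $G/\pi$, with
\begin{align}
G&=\frac{m\sin(m\varphi_0)\cosh mw}{\sinh^2mw+\sin^2m\varphi_0}\nonumber\\
&=\frac m2\left[\frac1{\sin m(\varphi_0+iw)}+\frac1{\sin m(\varphi_0-iw)}\right].\label{G}
\end{align}
We regard $G$ as a function of $z=\sinh^2w$. Equating the densities of $W(T)$ and $\sinh\beta_\tau$ at the point $\sinh w$ gives
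\begin{equation}\label{laplace}
\int_0^\infty\dd\xi\,\sqrt\xi\,p(\xi)\,\ee^{-z\xi}=\frac{G(z)}{\sqrt{\pi(1+z)}},\qquad z>0 .
\end{equation}
For $\varphi_0=\alpha/2$ this is the formula used in \cite{VY}.

\subsection{Factorization of the function $G$}

The map $w\mapsto\sinh^2w$ sends the strip $|\mathrm{Im}\,w|<\pi/2$ onto $\mathbb C\setminus(-\infty,-1]$ and identifies only $w$ and $-w$. Since Eq.~\eqref{G} is even in $w$, $G$ is meromorphic in this cut plane. We need three facts about it.

\textit{Poles.} The partial fraction expansion of $1/\sin$ gives $G=\sum\varepsilon_a\,a/(a^2+w^2)$, summed over all terms of the sequences \eqref{images}. The poles in the cut plane thus come from the image angles. Each contributes the singular part $\varepsilon_a\sin a\cos a/(z+\sin^2a)$.

\textit{Cut.} The point $z=-x+i0$, with $x=\cosh^2w$ and $w>0$, corresponds to $w+i\pi/2$. We use
\[
\mathrm{Im}\,\frac1{\sin(\theta+i\theta')}=-\frac{\cos\theta\sinh\theta'}{\cosh^2\theta'-\cos^2\theta}
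\]
in Eq.~\eqref{G} and find
\begin{align}
&-\frac1\pi\,\mathrm{Im}\,G(-x+i0)\nonumber\\
&\quad=\frac{m\sinh mw}{2\pi}\left[\frac{c_-}{C^2-c_-^2}-\frac{c_+}{C^2-c_+^2}\right].\label{cut}
\end{align}
As $c_--c_+=2\sin(m\varphi_0)\sin(\pi\nu)$, this is $\sigma(x)$. Because $C>1$ and $n<\nu\leqslant n+1$, we have $(-1)^n\sigma\geqslant0$.

\textit{Growth.} At infinity, $G=O(|z|^{-\nu})$ uniformly in the cut plane. At $w=\pm i\pi/2$, Eq.~\eqref{G} has at most a simple pole, so $G=O(|1+z|^{-1/2})$ near $z=-1$.

Cauchy's formula, on a contour that surrounds the cut, then gives
\begin{equation}\label{G0}
G(z)=\int\frac{\rho_0(\dd x)}{z+x},
\end{equation}
with the signed measure
\[
\rho_0(\dd x)=\sum_a\varepsilon_a\sin a\cos a\,\delta_{\sin^2a}(\dd x)+\mathbf 1_{x>1}\,\sigma(x)\,\dd x .
\]

The main step is to remove the signs by dividing out $n$ of the poles. Let
\begin{equation}
\Pi(z)=\prod_{i=1}^n(z+b_i),\qquad b_i=\sin^2(i\alpha-\varphi_0).
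\end{equation}
Since $n<\nu$, the product $\Pi G$ still vanishes at infinity, and the same contour gives
\begin{equation}\label{factor}
G(z)=\frac1{\Pi(z)}\int\frac{\rho(\dd x)}{z+x},\quad \rho(\dd x)=\Pi(-x)\rho_0(\dd x).
\end{equation}
We claim that $\rho\geqslant0$. All the angles $i\alpha-\varphi_0$, $1\leqslant i\leqslant n$, lie in $(0,\pi/2)$, where the sine is increasing. There are three cases.
\begin{itemize}
\item For $x>1$, both $\Pi(-x)$ and $\sigma(x)$ have the sign $(-1)^n$.
\item For an image angle $a=j\alpha+\varphi_0$, we have $j\leqslant n$. The factor $b_i-\sin^2a$ is negative for $i\leqslant j$, and nonnegative for $i>j$ because $\varphi_0\leqslant\alpha/2$. Hence $\varepsilon_a\Pi(-\sin^2a)\geqslant0$.
\item For an image angle $a=(j+1)\alpha-\varphi_0$, we also have $j\leqslant n$. If $j<n$, one factor vanishes. If $j=n$, all $n$ factors are negative and $\varepsilon_a=(-1)^n$.
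\end{itemize}
This proves the claim.

\subsection{Survival probability}

\subsubsection{Expression for an arbitrary angle}

By Eqs.~\eqref{laplace} and \eqref{factor}, $\sqrt{\pi\xi}\,p(\xi)$ is the convolution of the positive functions
\[
\frac{\ee^{-\xi}}{\sqrt{\pi\xi}},\quad \ee^{-b_1\xi},\ \dots,\ \ee^{-b_n\xi},\quad\int\rho(\dd x')\,\ee^{-x'\xi}.
\]
We write the arguments of the first $n+1$ factors as $\xi v_0,\dots,\xi v_n$. Then
\begin{equation}\label{simplex}
p(\xi)=\frac{\xi^n}\pi\int\rho(\dd x')\int_\Delta\frac{\dd v_0\cdots\dd v_n}{\sqrt{v_0}}\,\ee^{-\xi L},
\end{equation}
where $\Delta=\{v_i\geqslant0,\ \sum_iv_i\leqslant1\}$ and
\[
L=x'-(x'-1)v_0-\sum_{i=1}^n(x'-b_i)v_i .
\]
The measure $\rho$ has no atom at $1$, so $L$ is a nonconstant affine function of $v$. Taking $x=L$ as an integration variable, we obtain
\begin{equation}\label{pN}
p(\xi)=\xi^n\int_0^\infty\dd x\,N(x)\,\ee^{-x\xi}
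\end{equation}
for some function $N\geqslant0$. It remains to identify $N$ with Eqs.~\eqref{Nlow} and \eqref{Nhigh}.

Let first $x>1$. Since $L$ is a convex combination of $1$, the $b_i$ and $x'$, only $x'>x$ contributes. For such $x'$, the set $\{v_i\geqslant0,\ L>x\}$ is a simplex contained in $\Delta$. Dirichlet's integral gives
\[
\int_{L>x}\frac{\dd v_0\cdots\dd v_n}{\sqrt{v_0}}=\frac{\sqrt\pi\,(x'-x)^{n+1/2}}{\Gamma(n+\frac32)\sqrt{x'-1}\,\prod_i(x'-b_i)} .
\]
We apply $-\dd/\dd x$ and integrate against $\rho(\dd x')/\pi$. As $\rho(\dd x')=|\sigma(x')|\prod_i(x'-b_i)\,\dd x'$ for $x'>1$, this yields Eq.~\eqref{Nhigh}.

Let now $x<1$. We repeat the inversion starting from the absolutely convergent formula \eqref{G0}, which has no factor $\Pi$. It gives $p(\xi)=\int\dd x\,N_0(x)\ee^{-x\xi}$ with a signed weight $N_0$. Below $x=1$ only the atoms of $\rho_0$ contribute, and $L=\sin^2a+v_0\cos^2a$. Thus
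\[
N_0(x)=\frac1\pi\sum_{a:\,\sin^2a<x}\frac{\varepsilon_a\sin a}{\sqrt{x-\sin^2a}},\qquad x<1 .
\]
By Eq.~\eqref{pN} and uniqueness of the Laplace transform, $N$ is the $n$-fold primitive of $N_0$ from $0$. This is Eq.~\eqref{Nlow}.

Equations \eqref{S} and \eqref{F} follow from Eqs.~\eqref{SFp} and \eqref{pN}. As $p$ is a probability density,
\begin{equation}\label{mass}
n!\int_0^\infty\dd x\,\frac{N(x)}{x^{n+1}}=1,
\end{equation}
and Eq.~\eqref{pN} says that $\Xi$ has the law of $Y/X$.

Finally, suppose that $\Xi$ has the law of $Y'/X'$, with $X'>0$ and $Y'$ an independent gamma variable of shape $k$. Then $S(t)=\mathbb P(Y'<X'\xi)$ is at least a constant times $\xi^k$ as $\xi\to0$. Since $S$ is of order $\xi^\nu$ \cite{Redner,CBM}, we need $k\geqslant\nu$. This completes the proof of Theorem~\ref{th1}.

\subsubsection{Particular cases}

For $\alpha=\pi/(2k)$ with $k$ an integer, $\nu=k$ and $\sigma$ vanishes. The weight is then the finite sum \eqref{Nlow}, supported in $[\sin^2\varphi_0,1]$. These angles are complementary to the odd submultiples of $\pi$, for which the integral of \cite{CBM} vanishes. In the quadrant, for $x<1$,
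\[
\pi N(x)=\frac{\sin\varphi_0}{\sqrt{x-\sin^2\varphi_0}}+\frac{\cos\varphi_0}{\sqrt{x-\cos^2\varphi_0}},
\]
each term being present where it is real. The two terms contribute $1-2\varphi_0/\pi$ and $2\varphi_0/\pi$ to Eq.~\eqref{mass}, as they should.

For the half-plane, $\sigma(x)=\sin\varphi_0\sqrt{x-1}/[\pi(x-\sin^2\varphi_0)]$. Equations \eqref{Nlow} and \eqref{Nhigh} combine into $\pi N(x)=\sin\varphi_0/\sqrt{x-\sin^2\varphi_0}$ for all $x>\sin^2\varphi_0$. Equation \eqref{S} then becomes Craig's formula \cite{Craig},
\[
\erfc\big(\sqrt\xi\sin\varphi_0\big)=\frac2\pi\int_0^{\pi/2}\dd\theta\,\ee^{-\xi\sin^2\varphi_0/\sin^2\theta}.
\]

\subsubsection{Discussion}

The terms of Eq.~\eqref{Nlow} are the weights of the error functions in Eq.~\eqref{cbm}. The short time development of \cite{CBM} is thus contained in the range $x<1$, while the cancellations are carried out once, independently of $t$. The price is that $N$ is itself an integral for $x>1$.

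In return, $S$, $1-S$ and $F$ are all integrals of $N$ against positive kernels. Any restriction of the range of $x$ therefore gives a lower bound on each of them at all times. Likewise, a uniform relative error on $N$ produces at most the same relative error on each of them, uniformly in time.

For $\alpha\geqslant\pi/2$ we have $1-S=\int\dd x\,x^{-1}N(x)\ee^{-x\xi}$. By Bernstein's theorem and the last part of Theorem~\ref{th1}, the exit probability is a completely monotone function of $1/t$ if and only if $\alpha\geqslant\pi/2$.

Lastly, the law proportional to $\sqrt\xi\,p(\xi)$ is a convolution of gamma laws with a mixture of exponential laws. Such mixtures are infinitely divisible \cite{Steutel}. This law, studied on the bisector in \cite{VY,JV}, is thus infinitely divisible for every angle and every starting point.

\section{Shape of the first-passage time distribution}

By Eq.~\eqref{F}, $F$ is analytic for $t>0$ and is not constant. To prove Theorem~\ref{th2}, it is therefore enough to show that $F$ is unimodal. We use different arguments on the two sides of $\alpha=\pi/2$.

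\subsection{Wedges of angle $\alpha\geqslant\pi/2$}

Here $n=0$, all the signs $\varepsilon_a$ are positive, and $F$ is proportional to
\begin{equation}
\Phi(\xi)=\xi^2\int_{x_0}^\infty\dd x\,N(x)\,\ee^{-x\xi},
\end{equation}
where $x_0=\sin^2\min(\varphi_0,\pi/2)$.

We first show that $N$ is nonincreasing on $(1,\infty)$. Equation \eqref{Nhigh} reads $\pi N(x)=\int_0^\infty\dd s\,q(x+s)/\sqrt s$, with $q(x)=\sigma(x)/\sqrt{x-1}$. By Eq.~\eqref{cut},
\[
q=\frac m{2\pi}\,\frac{\tanh mw}{\sinh w\cosh mw}\int_{c_+}^{c_-}\dd c\,\frac{1+c^2/C^2}{(1-c^2/C^2)^2},
\]
with $c_+\leqslant c_-$. The positive functions $\tanh(mw)/w$, $w/\sinh w$ and $1/\cosh mw$ are nonincreasing in $w$, and so is the integrand. Hence $q$ and $N$ are nonincreasing.

Let $\langle\cdot\rangle$ and $\mathrm{Var}$ denote the mean and the variance for the probability density proportional to $N(x)\ee^{-x\xi}$. Then
\[
(\ln\Phi)'=\frac2\xi-\langle x\rangle,\qquad(\ln\Phi)''=\mathrm{Var}(x)-\frac2{\xi^2}.
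\]
We will prove that, at every critical point of $\Phi$,
\begin{equation}\label{goal}
\xi^2\,\mathrm{Var}(x)<2 .
\end{equation}
Every critical point is then a strict local maximum, so there is at most one. By Eq.~\eqref{mass}, $\Phi$ vanishes as $\xi\to0$, and it vanishes as $\xi\to\infty$ because $x_0>0$. Unimodality follows.

At a critical point, $\xi x_0<\xi\langle x\rangle=2$. We set $V=\xi(1-x_0)$ and distinguish two cases.

\textit{Case $V\leqslant\sqrt2$.} The function $K(x)=[2-\xi^2(x-1)^2]\ee^{-x\xi}$ is positive on $(x_0,1)$. For $s>0$,
\[
\int_1^{1+s/\xi}\dd x\,K(x)=\frac{\ee^{-\xi}}\xi\,(2s+s^2)\,\ee^{-s}\geqslant0 .
\]
On $(1,\infty)$, the nonincreasing function $N$ is a positive superposition of indicator functions of such intervals. Hence $\int NK\geqslant0$, that is, $\xi^2\langle(x-1)^2\rangle\leqslant2$. This inequality is strict if $x_0<1$. If $x_0=1$, then $\langle x\rangle>1$ and $\mathrm{Var}(x)<\langle(x-1)^2\rangle$. In both situations Eq.~\eqref{goal} holds.

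\textit{Case $V>\sqrt2$.} Now $\varphi_0<\pi/2$ and $V=\xi\cos^2\varphi_0$. Let $v=\xi(x-x_0)$. It suffices to show that
\begin{equation}\label{Idef}
I\equiv\int_{x_0}^\infty\dd x\,N(x)\,v\,(2\sqrt2-v)\,\ee^{-v}>0 ,
\end{equation}
for then $\xi^2\mathrm{Var}(x)<2\sqrt2\langle v\rangle-\langle v\rangle^2\leqslant2$.

We split $N=N_1+N_2$. The part $N_1$ equals $\sin\varphi_0/(\pi\sqrt{x-x_0})$ on $(x_0,1)$ and vanishes elsewhere. By Eqs.~\eqref{Nlow} and \eqref{Nhigh}, $N_2\geqslant0$. The contribution of $N_1$ to $I$ is $J(V)\sin\varphi_0/(\pi\sqrt\xi)$, with
\begin{equation}\label{J}
J(V)=\int_0^V\dd v\,\sqrt v\,(2\sqrt2-v)\,\ee^{-v}.
\end{equation}

To control $N_2$, we use the normalization. Since $\int\dd x\,N_1/x=1-2\varphi_0/\pi$, Eq.~\eqref{mass} gives $\int\dd x\,N_2/x=2\varphi_0/\pi$. Moreover $x<(v+2)/\xi$, because $\xi x_0<2$. The contribution of $N_2$ to $I$ is thus at least $-2\varphi_0M/(\pi\xi)$, with
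\begin{equation}\label{M}
M=\sup_{v\geqslant2\sqrt2}\,(v+2)\,v\,(v-2\sqrt2)\,\ee^{-v}.
\end{equation}
Finally, $\varphi_0\leqslant\tan\varphi_0=\sqrt{\xi/V}\sin\varphi_0$, so that
\begin{equation}
I\geqslant\frac{\sin\varphi_0}{\pi\sqrt\xi}\left[J(V)-\frac{2M}{\sqrt V}\right].
\end{equation}
Appendix~\ref{appA} shows that $J(V)>1$ for $V\geqslant\sqrt2$ and that $M<0.56$. As $2M/\sqrt V<1.12/2^{1/4}<1$, Eq.~\eqref{Idef} follows. This proves Theorem~\ref{th2} for $\alpha\geqslant\pi/2$.

\subsection{Wedges of angle $\alpha<\pi/2$ and circular cones}

We treat these cases together, a wedge being a circular cone with $d=2$ and $\Theta=\alpha/2$. The idea is to transfer unimodality from the angular motion, which is one-dimensional, to $T$.

In dimension $d$, the skew-product decomposition reads \cite{RY}
\[
T=A_\tau,\quad A_u=\int_0^u\dd s\,\ee^{2B_s},\quad B_s=\beta_s+\Big(\frac d2-1\Big)s .
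\]
Here $\tau$ is the exit time of an independent spherical Brownian motion from the cross-section of the cone. Its density $f$ is continuous on $[0,\infty)$. Let $\eta_t$ be the time at which $A$ reaches $t$. Then $1-S(t)=\E\int_0^{\eta_t}\dd u\,f(u)$ and $\dd\eta_t/\dd t=\ee^{-2B_{\eta_t}}$. By Tonelli's theorem,
\begin{equation}
F(t)=\E\big[\ee^{-2B_{\eta_t}}f(\eta_t)\big]=\E\big[\ee^{-2\beta_{\eta_t}-2\eta_t}\,g(\eta_t)\big],
\end{equation}
where
\begin{equation}
g(u)=\ee^{(4-d)u}f(u).
\end{equation}
The factor $\ee^{-2\beta_u-2u}$ is an exponential martingale and $\eta_t$ is a stopping time. Girsanov's theorem thus gives
\begin{equation}\label{girsanov}
F(t)=\widetilde\E\big[g(\eta_t);\ \eta_t<\infty\big],
\end{equation}
where, under $\widetilde\E$, $B$ is a Brownian motion with drift $d/2-3$. This is the classical change of measure between Bessel processes \cite{RY}, here from dimension $d$ to dimension $d-4$. The following lemma is proved in Appendix~\ref{appB}.

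\begin{lemma}\label{lem}
Let $B$ be a Brownian motion from $0$ with any constant drift, and let $\eta_t\leqslant\infty$ be the time at which $\int_0^u\dd s\,\ee^{2B_s}$ reaches $t$. Let $g\geqslant0$ be bounded, continuous and unimodal on $[0,\infty)$. Then $t\mapsto\E[g(\eta_t);\eta_t<\infty]$ is continuous, and each set on which it exceeds a given level is an interval.
\end{lemma}

For a probability density this conclusion is unimodality, so it remains to check the hypothesis on $g$. The time $\tau$ is the first-passage time to $\Theta$ of the polar angle $\theta_u$. This is a diffusion on $[0,\Theta]$, reflected at $0$ if $d=2$, with generator
\[
\mathcal L=\tfrac12\big[\partial_\theta^2+(d-2)\cot\theta\,\partial_\theta\big].
\]
Let $\lambda_1$ be the lowest eigenvalue of $-\mathcal L$ with absorption at $\Theta$, and suppose that
\begin{equation}\label{cond}
\lambda_1>4-d .
\end{equation}
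By Sturm's comparison theorem, the solution of $\mathcal L\psi+(4-d)\psi=0$ with $\psi(0)=1$ and $\psi'(0)=0$ is positive on $[0,\Theta]$. Weighting the paths by the martingale $\ee^{(4-d)u}\psi(\theta_u)/\psi(\theta_0)$ produces another diffusion on $[0,\Theta]$, with the extra drift $\psi'/\psi$. Its first-passage time to $\Theta$ has density $g(u)\psi(\Theta)/\psi(\theta_0)$.

R\"osler's theorem \cite{Rosler} states that the first-passage time of a one-dimensional diffusion between any two points has a unimodal law. For $d\geqslant3$, the entrance boundary at $0$ is covered by placing a reflecting barrier at a small angle and letting this angle vanish, since weak limits of unimodal laws are unimodal \cite{DJ}. Hence $g$ is unimodal. Being also continuous and integrable, it is bounded. By Eq.~\eqref{girsanov} and Lemma~\ref{lem}, $F$ is unimodal whenever Eq.~\eqref{cond} holds.

We now examine this condition.
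\begin{itemize}
\item For $d=2$, $\lambda_1=\pi^2/(2\alpha^2)$ and the condition is $\alpha<\pi/2$. This completes the proof of Theorem~\ref{th2}.
\item For $d=3$, $\lambda_1$ is strictly decreasing in $\Theta$ and equals $1$ at $\Theta=\pi/2$, with eigenfunction $\cos\theta$. The condition is $\Theta<\pi/2$. The case $\Theta=\pi/2$ is a half-space, where $F\propto t^{-3/2}\exp[-r_0^2\cos^2\theta_0/(4Dt)]$ is unimodal.
\item For $d\geqslant4$, the condition holds for every $\Theta$.
\end{itemize}
This proves Theorem~\ref{th3}.

\subsection{A convex cone with several peaks}

Theorem~\ref{th3} does not extend to all convex cones. Take $4D=1$ and start in the orthant of $\mathbb R^{k+1}$ from the point $(1,\sqrt{\ln k},\dots,\sqrt{\ln k})$. The coordinates are independent, so
\[
S(t)=\erf\big(1/\sqrt t\big)\Big[\erf\sqrt{(\ln k)/t}\,\Big]^k .
\]
As $k\to\infty$, the second factor tends to $1$ for $t<1$ and to $0$ for $t>1$. The limit law has an atom at $t=1$ and a density on $(0,1)$ proportional to $t^{-3/2}\ee^{-1/t}$, which decreases on $(2/3,1)$. This law is not unimodal. By stability under weak limits, $F$ is not unimodal for large $k$.

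\section{Conclusion}

We have replaced the alternating sum over images in a wedge of arbitrary angle by a positive mixture of gamma laws, with an explicit weight and the smallest possible integer shape. The representation contains the known short time development and remains positive at all times.

We have also shown that the first-passage time density has exactly one maximum, whatever the angle and the starting point. In particular, the first-encounter time of three particles on a line, or of two particles near a reflecting wall, has a single peak for all diffusion coefficients and all initial positions.

Among circular cones, the only case that we leave open is that of nonconvex cones in three dimensions. There Eq.~\eqref{cond} fails, and we have no analogue of the explicit weight that settles wide wedges in the plane.

\appendix

\section{Bounds on $J$ and $M$}\label{appA}

The function $J$ of Eq.~\eqref{J} increases up to $V=2\sqrt2$ and then decreases to
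\[
J(\infty)=\frac{\sqrt\pi}2\Big(2\sqrt2-\frac32\Big)>1.17 .
\]
It thus suffices to bound $J(\sqrt2)$. On $[0,\sqrt2]$, the positive weight $\sqrt v\,(2\sqrt2-v)$ has mass $\frac{14}{15}2^{5/4}>2.21$ and mean $\frac{27}{49}\sqrt2<0.78$. By Jensen's inequality,
\[
J(\sqrt2)>2.21\,\ee^{-0.78}>1 .
\]

For $M$, we apply the inequality $s\leqslant c\,\ee^{s/c-1}$ to the three factors $v+2$, $v$ and $v-2\sqrt2$ of Eq.~\eqref{M}, with $c=6$, $4$ and $12/7$ respectively. Since $\frac16+\frac14+\frac7{12}=1$, the dependence on $v$ cancels and
\[
M\leqslant\frac{288}7\exp\Big(-\frac83-\frac{7\sqrt2}6\Big)<41.2\,\ee^{-4.31}<0.56 .
\]

\section{Proof of Lemma~\ref{lem}}\label{appB}

The proof is a path-crossing argument in the spirit of Karlin and McGregor \cite{KM}. We set $g(\infty)=0$, $A_u=\int_0^u\dd s\,\ee^{2B_s}$ and
\[
U(s,z)=\E[g(s+\eta_z)],\qquad s,z\geqslant0,
\]
so that $U(s,0)=g(s)$. The variable $A_\infty$ is infinite if the drift is nonnegative, and is a multiple of an inverse gamma variable otherwise \cite{Dufresne}. It therefore differs almost surely from any given $z$, and $U$ is continuous by dominated convergence.

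The continuous process $Z_u=\ee^{-2B_u}(z-A_u)$ starts from $z$ and first vanishes at $\eta_z$. By the independence of the increments of $B$, the conditional expectation of $g(\eta_z)$ given the past up to time $u$ is
\begin{equation}\label{mart}
U\big(u\wedge\eta_z,\,Z_{u\wedge\eta_z}\big).
\end{equation}
This is a bounded continuous martingale, which converges to $g(\eta_z)$.

Let $h\geqslant0$ and $z_1<z_2<z_3$, with $U(0,z_1)>h$ and $U(0,z_3)>h$. We must show that $U(0,z_2)>h$.

For $i=1,3$, choose $h'$ with $h<h'<U(0,z_i)$. With positive probability, the martingale \eqref{mart} started from $z_i$ never reaches $h'$, since otherwise optional stopping would give $U(0,z_i)=h'$. On this event $g(\eta_{z_i})\geqslant h'>0$, so $\eta_{z_i}$ is finite. We fix one such realization. It provides a deterministic continuous curve $\zeta_i(u)$, $0\leqslant u\leqslant s_i$, that starts from $z_i$, first vanishes at $s_i$, and satisfies $U(u,\zeta_i(u))>h$ throughout. In particular $g(s_1)>h$ and $g(s_3)>h$. As $g$ is unimodal, $g>h$ between $s_1$ and $s_3$.

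We now start $Z$ from $z_2$ and stop it at the first time $\vartheta$ at which it meets $\zeta_1$, $\zeta_3$ or $0$. It starts below $\zeta_3$, which reaches $0$ at time $s_3$, so $\vartheta\leqslant s_3$. If $Z$ stops on one of the curves, then $U(\vartheta,Z_\vartheta)>h$. Otherwise it has reached $0$ without meeting $\zeta_1$, which started below it. This forces $s_1\leqslant\vartheta\leqslant s_3$, and again $U(\vartheta,0)=g(\vartheta)>h$. By optional stopping,
\[
U(0,z_2)=\E[U(\vartheta,Z_\vartheta)]>h,
\]
which proves the lemma.

\begin{thebibliography}{99}

\bibitem{Redner} S.~Redner, \emph{A Guide to First-Passage Processes} (Cambridge University Press, 2001).

\bibitem{Bray} A.~J. Bray, S.~N. Majumdar, and G.~Schehr, ``Persistence and first-passage properties in nonequilibrium systems,'' Adv. Phys. \textbf{62}, 225 (2013).

\bibitem{Rosler} U.~R\"osler, ``Unimodality of passage times for one-dimensional strong Markov processes,'' Ann. Probab. \textbf{8}, 853 (1980).

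\bibitem{Fisher} M.~E. Fisher and M.~P. Gelfand, ``The reunions of three dissimilar vicious walkers,'' J. Stat. Phys. \textbf{53}, 175 (1988).

\bibitem{LeVot} F.~Le~Vot, S.~B. Yuste, E.~Abad, and D.~S. Grebenkov, ``First-encounter time of two diffusing particles in confinement,'' Phys. Rev. E \textbf{102}, 032118 (2020).

\bibitem{Kou} S.~Kou and H.~Zhong, ``First-passage times of two-dimensional Brownian motion,'' Adv. Appl. Probab. \textbf{48}, 1045 (2016).

\bibitem{Grebenkov} D.~S. Grebenkov, ``Survival in a partially reactive wedge,'' arXiv:2609.02665 (2026).

\bibitem{Dy} D.~L.~L. Dy and J.~P. Esguerra, ``First-passage-time distribution for diffusion through a planar wedge,'' Phys. Rev. E \textbf{78}, 062101 (2008).

\bibitem{CBM} M.~Chupeau, O.~B\'enichou, and S.~N. Majumdar, ``Survival probability of a Brownian motion in a planar wedge of arbitrary angle,'' Phys. Rev. E \textbf{91}, 032106 (2015).

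\bibitem{VY} S.~Vakeroudis and M.~Yor, ``Some infinite divisibility properties of the reciprocal of planar Brownian motion exit time from a cone,'' Electron. Commun. Probab. \textbf{17}, no.~23 (2012).

\bibitem{JV} W.~Jedidi and S.~Vakeroudis, ``Windings of planar processes, exponential functionals and Asian options,'' arXiv:1610.07030.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed. (Springer, 1999).

\bibitem{Bougerol} P.~Bougerol, ``Exemples de th\'eor\`emes locaux sur les groupes r\'esolubles,'' Ann. Inst. H. Poincar\'e B \textbf{19}, 369 (1983).

\bibitem{Craig} J.~W. Craig, ``A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations,'' in \emph{Proc. IEEE MILCOM} (1991), p.~571.

\bibitem{Steutel} F.~W. Steutel and K.~van Harn, \emph{Infinite Divisibility of Probability Distributions on the Real Line} (Marcel Dekker, 2004).

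\bibitem{DJ} S.~Dharmadhikari and K.~Joag-Dev, \emph{Unimodality, Convexity, and Applications} (Academic Press, 1988).

\bibitem{KM} S.~Karlin and J.~McGregor, ``Coincidence probabilities,'' Pacific J. Math. \textbf{9}, 1141 (1959).

\bibitem{Dufresne} D.~Dufresne, ``The distribution of a perpetuity, with applications to risk theory and pension funding,'' Scand. Actuar. J. \textbf{1990}, 39 (1990).

\end{thebibliography}

\end{document}
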